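\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EEE}{{\mathcal E}}
\newcommand{\tp}{{}^t\!}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\title{Special Periods of Cubic Surfaces by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\parskip=1pt
\tableofcontents
\parskip=5pt

\section{Introduction}

Let $E=\CC/(\ZZ+\ZZ\tau)$ be an elliptic curve. Its complex
multiplications can be detected by linear algebra. The curve is
isogenous to the Fermat cubic exactly when multiplication by
$\sqrt{-3}$ preserves $\QQ+\QQ\tau$. It has complex multiplication by
some field exactly when $(1,\tau)$ is an eigenvector of a nonscalar
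rational matrix.

A cubic surface also has a period vector. It was introduced by Allcock,
Carlson and Toledo \cite{ACT}, and it determines a point of the complex
ball $\BB^4$ and a principally polarized abelian fivefold $J$. Carlson
and Toledo \cite{CT} proved two theorems on its special values. The
first says that the period ratios lie in $\QQ(\sqrt{-3})$ exactly when
$J$ is isogenous to a power of the Fermat curve. The second says that
$J$ can be simple, with complex multiplication by a field of degree ten.

For the first theorem they compute the $5\times10$ period matrix of $J$
and its normalization. For the second they form a torus from the
integers of a CM field. To polarize it principally they need a generator
of a different ideal with prescribed signs, which they find by computing
a class number and a group of units. They then apply Mumford's criterion
for simplicity, and finally recognize the torus as coming from a point
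of the ball. Achter \cite{Achter} classified the Hodge groups of these
fivefolds. His construction of CM examples, in \S3.4 of that paper, uses
Hilbert--Blumenthal families and a hypothesis on the strict ideal class
of the different.

Here we prove both theorems by imitating the two remarks on elliptic
curves made above. The complex structure of $J$ is $i$ times the
reflection in the period vector, and each condition of the first theorem
says that this reflection is rational. No period matrix has to be
computed. For the second theorem we take as period vector an eigenvector
of a self-adjoint matrix. Since we start from a point of the ball, the
principal polarization is already there. One completion of squares then
replaces the work with differents, class numbers and units.

The devices used here have precedents. The description of $J$ is the
usual one for Shimura's families \cite{Shimura}; see \cite{KR} for these
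families in the context of cubic surfaces. The idea of locating CM
points as fixed points of rational matrices is classical. For the
two-dimensional ball it is developed by Feustel \cite{Feustel}, and
Holzapfel \cite{Holzapfel} relates non-simple abelian threefolds to
rational discs in that ball. The passage from a rational period matrix
to an isogeny is the same as in \cite{CT}, and so is the quintic field
of our example.

\section{Statement of results}

We begin with the definitions and the background needed to state the
theorems. Nothing proved in \cite{CT} will be assumed.

\subsection{Notation}

Put $\omega=e^{2\pi i/3}$, $\theta=i\sqrt3$, $\EEE=\ZZ[\omega]$ and
$k=\QQ(\omega)=\QQ(\theta)$. The Fermat elliptic curve is $\CC/\EEE$.
We give the space $\CC^5$ of column vectors the hermitian form
\[
  h(x,y)=x_0\bar y_0-x_1\bar y_1-\dots-x_4\bar y_4 .
\]
This is the sign used for period vectors in \cite{CT}, opposite to that
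of \cite{ACT}. A vector $v$ is \emph{positive} if $h(v,v)>0$. In that
case $v_0\ne0$ and $h$ is negative definite on $v^\perp$. We call
$v/v_0$ the \emph{normalized} vector. The ball $\BB^4$ is the set of
lines spanned by positive vectors.

\subsection{The period vector}
\label{sub:period}

Let $S=\{F=0\}\subset\PP^3$ be a smooth cubic surface. The threefold
$T=\{y^3=F(x)\}\subset\PP^4$ has the automorphism
$\sigma:y\mapsto\omega y$. We recall the following from
\cite[(2.2)--(2.7)]{ACT}.

The space $H^3(T,\CC)=H^{2,1}\oplus H^{1,2}$ is the sum of two conjugate
eigenspaces $H_\omega$ and $H_{\bar\omega}$ of $\sigma^*$. The
projection $\pi$ onto the second therefore maps $H^3(T,\RR)$
isomorphically to $H_{\bar\omega}$. One can identify $H_{\bar\omega}$
with $\CC^5$, complex linearly, in such a way that the form
$-\theta\int_T\alpha\wedge\bar\beta$ becomes $h$ and
$\pi H^3(T,\ZZ)$ becomes $\EEE^5$. Such an identification is a
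\emph{framing}. Under it,
\begin{equation}
\label{eq:hodge}
  H^{2,1}\cap H_{\bar\omega}=\CC v,\qquad
  H^{1,2}\cap H_{\bar\omega}=v^\perp
\end{equation}
for a positive vector $v$, called a \emph{period vector} of $S$.

Formula (\ref{eq:hodge}) and its conjugate define a Hodge structure on
the same lattice for every positive $v$. The period map extends to nodal
surfaces \cite[Theorem 3.17]{ACT}, and this is the Hodge structure
attached to them. As in \cite{CT}, cubic surfaces are understood to be
smooth or nodal.

Like \cite{CT}, we rely on \cite{ACT} to get back from vectors to
surfaces. The statement we need is contained in Theorem 2.20 of that
paper:

\begin{itemize}
\item[$\circ$] A positive vector is a period vector of a smooth cubic
surface if and only if it is orthogonal to no $r\in\EEE^5$ with
$h(r,r)=-1$.
\end{itemize}

\subsection{The intermediate Jacobian}
\label{sub:jacobian}

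The abelian variety of $S$ is $H^3(T,\CC)/(H^{2,1}+H^3(T,\ZZ))$.
Equivalently, it is the real torus $H^3(T,\RR)/H^3(T,\ZZ)$, with complex
structure given by the real operator that equals $i$ on $H^{1,2}$ and
$-i$ on $H^{2,1}$. This operator commutes with $\pi$. By
(\ref{eq:hodge}), the abelian variety is thus the real torus
$\CC^5/\EEE^5$ with the complex structure
\begin{equation}
\label{eq:I}
  I=iR,\qquad\text{where}\quad Rx=x-2\,\frac{h(x,v)}{h(v,v)}\,v .
\end{equation}
We denote this complex torus by $J_v$, for any positive $v$.

The cup product becomes
$\langle x,y\rangle=-\frac{2}{\sqrt3}\operatorname{Im}h(x,y)$. This form
is unimodular on $\EEE^5$ and invariant under $I$, and
$\langle Ix,x\rangle=-\frac{2}{\sqrt3}h(Rx,x)>0$ for $x\neq 0$. So it is
a principal polarization of $J_v$.

Multiplication by $\omega$ preserves the lattice, the polarization and
$I$. It is the automorphism $\sigma_*=(\sigma^*)^{-1}$ of $J_v$. Since
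$I=i$ on $v^\perp$ and $I=-i$ on $\CC v$, its eigenvalues on the tangent
space, and hence on holomorphic one-forms, are
$\omega,\omega,\omega,\omega,\bar\omega$. An automorphism of order three
with these eigenvalues is said to be of \emph{type $(4,1)$}.

Given a symplectic basis of the lattice, its first five vectors form a
complex basis of the tangent space $(\CC^5,I)$. The coordinates of all
ten vectors in this basis are the columns of a \emph{normalized period
matrix} $(1,Z)$. Its rows span $H^{1,0}(J_v)$ in
$H^1(J_v,\CC)=\CC^{10}$. Hence the Hodge structure is rational over a
subfield of $\CC$ exactly when $Z$ has entries in that subfield.

\subsection{Abelian varieties}

We use three textbook facts about a complex abelian variety $A$; see
\cite[\S19]{Mumford}.

\begin{itemize}
\item[$\circ$] $\End(A)\otimes\QQ$ consists of the complex linear maps
of the tangent space that preserve the rational span of the lattice.
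\item[$\circ$] Every abelian subvariety of $A$ has a complement up to
isogeny (Poincar\'e).
\item[$\circ$] If $A$ is simple, then $\End(A)\otimes\QQ$ is a division
algebra.
\end{itemize}

\subsection{The theorems}

The following are Theorems 1 and 2 of \cite{CT}.

\begin{theorem}
\label{thm:one}
For a cubic surface $S$ with abelian variety $J$, the following
conditions are equivalent:
\begin{itemize}
\item[(a)] some (equivalently, every) normalized period vector of $S$
has entries in $\QQ(\omega)$;
\item[(b)] some (equivalently, every) normalized period matrix of $S$
has entries in $\QQ(\omega)$;
\item[(c)] $J$ is isogenous to a product of Fermat elliptic curves.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{thm:two}
There are a totally real quintic field $K_0\subset\RR$ and a simple,
principally polarized abelian fivefold $A$, with an automorphism of type
$(4,1)$, such that:
\begin{itemize}
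\item[(a)] $\End(A)\otimes\QQ$ is isomorphic to the CM field
$K=K_0(\sqrt{-3})$;
\item[(b)] the Hodge structure of $A$ is rational over $K$, and is
defined by a period vector with entries in $K$;
\item[(c)] $A$ is the abelian variety of a smooth cubic surface.
\end{itemize}
\end{theorem}

\noindent
{\bf Remark.} The proof gives the period vector in closed form. One can
take $K_0=\QQ(\cos\frac{2\pi}{11})$ and $A=J_v$, where
\begin{equation}
\label{eq:v}
  v=(s_2+s_4,\ s_1-s_2,\ s_2-s_3+s_4,\ s_4-s_5,\ s_5),
  \qquad s_j=\sin\tfrac{2\pi j}{11}.
\end{equation}
Section \ref{sec:other}, which is not needed for either theorem, shows
that $K_0$ may also be prescribed arbitrarily.

\section{Rational period vectors}

Fix a positive vector $v$, a field $L_0\subset\RR$, and put
$L=L_0(\theta)$. Let $W$ be the $L_0$-span of the lattice in the tangent
space of $J_v$. The condition
\begin{equation}
\label{eq:star}
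  \sqrt3\,I\,W\subset W
\end{equation}
depends only on the complex torus $J_v$ and on $L_0$. We read it in two
systems of coordinates.

\begin{proposition}
\label{prop:rational}
Let $(1,Z)$ be any normalized period matrix of $J_v$. Each of the
following is equivalent to {\rm(\ref{eq:star})}:
{\rm(i)} $v/v_0$ has entries in $L$;
{\rm(ii)} $Z$ has entries in $L$.
\end{proposition}

\begin{proof}
(i) We may assume $v_0=1$. In the coordinates of (\ref{eq:I}) we have
$W=L^5$ and $\sqrt3\,I=\theta R$, so (\ref{eq:star}) says that $R$
preserves $L^5$. This holds if $v\in L^5$, because $L$ is closed under
complex conjugation. Conversely, suppose that it holds, and let
$e=(1,0,0,0,0)$. Then $e-Re=2v/h(v,v)$ lies in $L^5$. Dividing this
vector by its zeroth coordinate gives $v\in L^5$.

(ii) In the coordinates that define $Z$, the operator $\sqrt3\,I$ is the
scalar $\theta$, and $W=L_0^5+ZL_0^5$. Condition (\ref{eq:star}) implies
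$L^5\subset W$, while (ii) implies $W\subset L^5$. Both spaces have
dimension ten over $L_0$, so either condition implies $W=L^5$. This
equality in turn implies both conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Take $L_0=\QQ$. By the proposition, (a) for any one framing and (b) for
any one symplectic basis are each equivalent to (\ref{eq:star}), which
involves neither choice. If (b) holds, choose an integer $N>0$ such that
$NZ$ has entries in $\EEE$. Multiplication by $N$ is then an isogeny
from $J=\CC^5/(\ZZ^5+Z\ZZ^5)$ to $(\CC/\EEE)^5$, which gives (c).
Finally, (\ref{eq:star}) holds for $(\CC/\EEE)^5$. It is invariant under
isogeny, since an isogeny induces a complex linear isomorphism of
tangent spaces that matches the rational spans of the lattices. So (c)
implies (\ref{eq:star}).
\end{proof}

\section{Proof of the second theorem}

We turn to period vectors that satisfy no linear relation over $k$. This
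one property gives both simplicity and smoothness.

\begin{proposition}
\label{prop:simple}
Let $v$ be a positive vector whose coordinates are linearly independent
over $k$. Then $J_v$ is simple, and it is the abelian variety of a
smooth cubic surface.
\end{proposition}

\begin{proof}
By hypothesis, $v$ lies in no proper subspace of $\CC^5$ defined over
$k$. In particular it is orthogonal to no nonzero vector of $\EEE^5$.
By \S\ref{sub:period} it is a period vector of a smooth cubic surface.

Suppose that $J_v$ is not simple. By Poincar\'e's theorem it contains an
abelian subvariety $B$ of dimension one or two. Then $B+\omega B$ is a
nonzero abelian subvariety of dimension at most four, and it is stable
under $\omega$ because $\omega^2=-1-\omega$. Its tangent space $U$ is
spanned over $\RR$ by vectors of $\EEE^5$ and is stable under $\omega$.
So $U$ is a subspace of $\CC^5$ for the ordinary complex structure, and
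both $U$ and $U^\perp$ are proper subspaces defined over $k$.

Since $v\notin U^\perp$, there is $u\in U$ with $h(u,v)\ne0$. Now $U$ is
stable under $I$, hence under $R=-iI$. It therefore contains $u-Ru$,
which is a nonzero multiple of $v$. This contradicts $v\notin U$.
\end{proof}

Eigenvectors provide such $v$, along with endomorphisms of $J_v$.

\begin{proposition}
\label{prop:eigen}
Let $M$ be a $5\times5$ matrix over $k$ that is self-adjoint for $h$.
Suppose that $Mv=\lambda v$, where $v$ is positive and $\lambda$ has
degree five over $\QQ$. Then $K_0=\QQ(\lambda)$ and $A=J_v$ have all the
properties stated in Theorem \ref{thm:two}.
\end{proposition}

\begin{proof}
The polarization and the automorphism were given in
\S\ref{sub:jacobian}. The minimal polynomial $f$ of $\lambda$ over $\QQ$
has odd degree, so it remains irreducible over $k$. Hence $f$ is the
characteristic polynomial of $M$, and $k[M]\cong k(\lambda)=K$.

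Being self-adjoint, $M$ preserves $v^\perp$ as well as $\CC v$. The form
$h$ is definite on each of these spaces, so all roots of $f$ are real
and $K_0$ is totally real. Moreover $M$ commutes with $R$, hence with
$I$, and so
\begin{equation}
\label{eq:end}
  k[M]\subset\End(J_v)\otimes\QQ .
\end{equation}

The row vectors $a\in k^5$ with $av=0$ form a proper subspace that is
stable under $a\mapsto aM$. Since $f$ is irreducible over $k$, this
subspace is zero. By Proposition \ref{prop:simple}, $J_v$ is simple and
(c) holds. The rational span $k^5$ of the lattice is then a nonzero
vector space over the division algebra $\End(J_v)\otimes\QQ$, so this
algebra has dimension at most ten over $\QQ$. Thus (\ref{eq:end}) is an
equality, which is (a).

Finally, $\CC v$ is the kernel of $M-\lambda$, a matrix over $K$. So
$v/v_0\in K^5$, and Proposition \ref{prop:rational} with $L_0=K_0$
gives (b).
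\end{proof}

It remains to exhibit one such matrix. We use the fact that a symmetric
matrix is self-adjoint for the form of which it is the Gram matrix.

\begin{proof}[Proof of Theorem \ref{thm:two}]
The number $\rho=2\cos\frac{2\pi}{11}$ generates the real subfield of
the eleventh cyclotomic field, so it has degree five. Also $\rho>1$,
since $2\pi/11<\pi/3$. The numbers $s_j=\sin\frac{2\pi j}{11}$ satisfy
\[
  s_{j-1}+s_{j+1}=\rho s_j,\qquad s_0=0,\qquad s_6=-s_5 .
\]
Hence $s=(s_1,\dots,s_5)$ satisfies $Gs=(\rho-1)s$, where
\[
  G=\begin{pmatrix}
  -1&1&0&0&0\\
  1&-1&1&0&0\\
  0&1&-1&1&0\\
  0&0&1&-1&1\\
  0&0&0&1&-2
  \end{pmatrix}.
\]
Completing squares, we find for $x=(x_1,\dots,x_5)$ that
\[
  \tp xGx=(x_2+x_4)^2-(x_1-x_2)^2-(x_2-x_3+x_4)^2-(x_4-x_5)^2-x_5^2 .
\]
Let $Px$ be the vector formed by these five linear forms, in the order
written. The matrix $P$ lies in $GL(5,\ZZ)$, since one recovers
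$x_5,x_4,x_2,x_1,x_3$ successively from $Px$ without division. The
identity above says that $\tp P\operatorname{diag}(1,-1,-1,-1,-1)P=G$,
that is, $h(Px,Py)=\tp xG\bar y$.

Put $M=PGP^{-1}$ and $v=Ps$, which is the vector (\ref{eq:v}). Then $M$
is self-adjoint, because
\[
  h(MPx,Py)=\tp xG^2\bar y=h(Px,MPy).
\]
Furthermore $Mv=(\rho-1)v$ and $h(v,v)=(\rho-1)\sum s_j^2>0$.
Proposition \ref{prop:eigen} now applies with $\lambda=\rho-1$.
\end{proof}

Since $M$ has integer entries, the whole ring $\ZZ[\rho,\omega]$ acts on
$J_v$. This is the ring of integers of $K$, because $\ZZ[\rho]$ and
$\ZZ[\omega]$ are maximal orders with coprime discriminants. So our
example, like that of \cite{CT}, has multiplication by the maximal
order.

\section{Other quintic fields}
\label{sec:other}

Carlson and Toledo tested their construction by computer on the 414
totally real quintic fields of discriminant below $10^6$, and it applied
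to 412 of them \cite[\S5]{CT}. That construction produces an action of
the maximal order, which Theorem \ref{thm:two} does not require. If only
the endomorphism algebra is prescribed, there are no exceptions.

To see this we combine Proposition \ref{prop:eigen} with the usual trace
forms of the theory of complex multiplication and with a theorem of
Landherr \cite{Landherr}: two nondegenerate hermitian spaces over $k$
are isometric if they have the same signature and the ratio of their
determinants is a norm from $k^\times$.

\begin{proposition}
Theorem \ref{thm:two} holds for every totally real quintic field
$K_0\subset\RR$.
\end{proposition}

\begin{proof}
Write $K_0=\QQ(\lambda)$. Let $\tau_0,\dots,\tau_4$ be the embeddings of
$K$ in $\CC$ that fix $k$, with $\tau_0$ the inclusion. They restrict to
the five real embeddings of $K_0$, under which $K_0$ is dense in
$\RR^5$. Choose $\beta\in K_0$ with $\tau_0(\beta)>0$ and
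$\tau_j(\beta)<0$ for $j>0$. The hermitian form
\[
  \Tr_{K/k}(\beta x\bar y)
  =\sum_{j=0}^4\tau_j(\beta)\,\tau_j(x)\,\overline{\tau_j(y)}
\]
on the $k$-vector space $K$ has signature $(1,4)$. Its determinant $d$
in a fixed basis is therefore a positive rational number. Replacing
$\beta$ by $d\beta$ preserves the signs and changes the determinant to
$d^6$, which is the norm of $d^3$. By Landherr's theorem, $K$ is now
isometric to $(k^5,h)$.

Under this isometry, multiplication by $\lambda$ becomes a self-adjoint
matrix $M$. In the coordinates $\tau_0,\dots,\tau_4$ on $K\otimes_k\CC$,
the vector $(1,0,0,0,0)$ is an eigenvector with eigenvalue $\lambda$,
and it is positive because $\tau_0(\beta)>0$. Proposition
\ref{prop:eigen} applies.
\end{proof}

\section{Problems}

The arguments above produce period vectors but no equations. We close
with two instances of questions raised in \cite{CT}.

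\begin{itemize}
\item[$\circ$] {\it Find a cubic form with period vector}
(\ref{eq:v}). The vector is known exactly, so it offers a test case for
any explicit inversion of the period map.

\item[$\circ$] {\it Interpret the reflection geometrically.} Under the
conditions of Theorem \ref{thm:one}, a positive integer multiple of $R$
is an endomorphism of $J$. Can it be described in terms of curves on the
threefold $T$?
\end{itemize}

\end{document}
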